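# Semi-infinite Plücker relations in all types and the Koszul property

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every simple Lie algebra we find generators and defining relations for the algebra of dual global Weyl modules, which is the homogeneous coordinate ring of the semi-infinite flag variety. Previously this was known in types A and C. We prove that the ring is Koszul, and that the rings of semi-infinite Schubert varieties are Koszul and have linear resolutions over it. We also give a monomial basis and a product formula for characters, and we treat the Veronese embeddings of Dumanski and Feigin. The main tool is a general criterion: a factorizable coalgebra whose components are free over symmetric polynomials has a Koszul graded dual.

## 1. Introduction

### Notation

We work over $\mathbb C$. Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a simple Lie algebra with Weyl group $W$ and fundamental weights $\omega_i$, $i\in I$. Write a dominant weight as $\lambda=\omega_{i_1}+\dots+\omega_{i_n}$ with $i_1\le\dots\le i_n$, and put $|\lambda|=n$. Let $S_\lambda\subset S_n$ be the stabilizer of $(i_1,\dots,i_n)$, and put
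$$\Lambda_\lambda=\mathbb C[z_1,\dots,z_n]^{S_\lambda}.$$

Let $V_i$ be the graded local Weyl module of $\mathfrak g[t]$ of highest weight $\omega_i$, with generator $v_i$. It is finite-dimensional. Let $x\otimes f(t)$ act on $V_i[z]$ as $x\otimes f(t+z)$, with $\deg z=1$. Put
$$T_\lambda=V_{i_1}[z_1]\otimes\dots\otimes V_{i_n}[z_n],\qquad C_\lambda=U(\mathfrak g[t])(v_{i_1}\otimes\dots\otimes v_{i_n})\subset T_\lambda .$$
Then $C_\lambda$ is the global Weyl module of highest weight $\lambda$ ([Kat, §3], [FM2]). The inclusions $C_{\lambda+\mu}\subset C_\lambda\otimes C_\mu$ make the sum of graded duals
$$R=\bigoplus_\lambda C_\lambda^\vee$$
a commutative algebra. This is the algebra $\mathbb W$ of [Mak].

Let $\mathfrak I=\mathfrak n_-\oplus\mathfrak h\oplus t\mathfrak g[t]$. For $\sigma=(w,\beta)\in W\times\mathbb N^I$ put
$$v_{\sigma,\lambda}=\bigotimes_a z_a^{\beta_{i_a}}\,\dot wv_{i_a},\qquad C^\sigma_\lambda=U(\mathfrak I)v_{\sigma,\lambda}\subset C_\lambda,\qquad R^\sigma=\bigoplus_\lambda (C^\sigma_\lambda)^\vee .$$
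Here $\dot w$ is a lift of $w$ to the simply connected group. The $R^\sigma$ are the coordinate rings of the semi-infinite Schubert varieties [Kat, KNS], and $R^{(e,0)}=R$.

### Previous results

- Kato [Kat] showed in all types that $R$ is generated by the spaces $C_{\omega_i}^\vee$.
- Feigin and Makedonskyi [FM1] found defining relations, a monomial basis and a character formula in type A. Makedonskyi [Mak] did the same in type C. Type A Grassmannians were treated earlier by Sottile and Sturmfels [SS].
- In types ADE, Feigin and Makedonskyi [FM2] constructed quadratic relations using vertex operators. They conjectured that these are defining, and proved it in type A.
- Dumanski and Feigin [DF] introduced the analogous rings for Veronese embeddings in types ADE and found their relations in type $A_1$. Several toric cases, including projective spaces, are treated in [DFMM].
- In all types, the crystals and characters of global Weyl modules are described by semi-infinite Lakshmibai–Seshadri paths [NS]. These paths have a combinatorial standard monomial theory [KNS].

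To my knowledge, outside types A and C it was not known whether the relations of $R$ are generated by quadrics. For ordinary flag and Schubert varieties, the Koszul property was proved by Frobenius splitting [Bez, IM].

### New results

Choose a homogeneous basis $B_i$ of $V_i^*$. For $a\in B_i$, let $d_a$ be the degree of the graded piece of $V_i$ on which $a$ is nonzero. Define $a^{(l)}\in C^\vee_{\omega_i}=V_i[z]^\vee$ by $a^{(l)}(vz^m)=\delta_{lm}a(v)$, and put $a(s)=\sum_{l\ge0}a^{(l)}s^l$. In types A and C one can take the $a(s)$ to be the minors $m_I(s)$ that generate the ring in [Mak].

For $x\in\mathfrak g$ and $p\ge0$, define an operator on $V_i\otimes V_j$ by
$$x\langle p\rangle=x(t+1)^p\otimes1+1\otimes xt^p .$$
Let
$$F^{ij}_k=\operatorname{span}\{x_1\langle p_1\rangle\cdots x_m\langle p_m\rangle(v_i\otimes v_j):\ m\ge0,\ p_1+\dots+p_m\le k\}.$$
This is the fusion filtration of Feigin and Loktev [FeL]. It equals $V_i\otimes V_j$ for large $k$.

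To each $\xi=\sum\xi_{ab}\,a\otimes b\in V_i^*\otimes V_j^*$ vanishing on $F^{ij}_k$, attach the series
$$\sum_{a\in B_i,\ b\in B_j}\xi_{ab}\,\bigl(\partial_s^{[k-d_a-d_b]}a(s)\bigr)\,b(s).\tag{1}$$
Here $\partial^{[p]}=\partial^p/p!$ for $p\ge0$, and $\partial^{[p]}=0$ for $p<0$. As $i,j,k,\xi$ vary, these series span a finite-dimensional space.

We call an algebra $A=\bigoplus_\lambda A_\lambda$ with $A_0=\mathbb C$ *Koszul* if $\operatorname{Tor}^A_k(\mathbb C,\mathbb C)_\lambda=0$ for $k\ne|\lambda|$.

**Theorem 1.** *Let $\mathfrak g$ be any simple Lie algebra.*

**(a)** *$R$ is the quotient of the polynomial ring in the $a^{(l)}$ by the ideal generated by the coefficients of the series (1).*

**(b)** *$R$ is Koszul.*

**(c)** *Every $R^\sigma$ is Koszul. If $C^\tau_\lambda\subset C^\sigma_\lambda$ for all $\lambda$, then $\operatorname{Tor}_k^{R^\sigma}(\mathbb C,R^\tau)$ is finite-dimensional and concentrated in degrees $|\lambda|=k$. In particular, $R^\tau$ is obtained from the presentation in (a) by adding finitely many linear relations.*

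**(d)** *There are finite-dimensional graded $\mathfrak g$-modules $\Omega_\lambda$, $\lambda\neq0$, such that*
$$\sum_\lambda \operatorname{ch}C_\lambda\;y^\lambda=\prod_{\lambda\ne0}\ \prod_{\mu,d}\ \prod_{l\ge0}\bigl(1-e^\mu q^{d+l}y^\lambda\bigr)^{(-1)^{|\lambda|}\dim\Omega_\lambda(\mu,d)}.$$
*Here $\Omega_\lambda(\mu,d)$ is the part of weight $\mu$ and degree $d$.*

**(e)** *Take the generators of $R$ dual to Kashiwara's global bases of the $C_{\omega_i}$. The standard monomials in these generators, defined in §6, form a basis of $R$.*

**Theorem 2.** *Let $\mathfrak g$ be simply laced and let $\ell\ge1$. In the definitions above, replace $V_i$ by the level $\ell$ affine Demazure module generated by an extremal vector of weight $\ell\omega_i$. Then $R$ becomes the ring of dual global Demazure modules of [DF], and statements (a), (b) and (d) hold for it.*

Part (a) proves the quadratic generation predicted in [FM2] and extends it to the non-simply-laced types. Our quadrics are written differently from those of [FM2], and we do not compare the two lists term by term. The basis and the character formula also differ in form from those of [Mak]. Parts (a)–(d) rest on the criterion in §2. Part (e) is independent of it and is deduced from results of Kashiwara and Beck–Nakajima.

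## 2. A criterion for the Koszul property

In this section $I$ is any finite set, and $\lambda$ runs over the monoid $\mathbb N^I$ with basis $\{\omega_i\}$.

The variety $X_\lambda=\operatorname{Spec}\Lambda_\lambda$ is an affine space of dimension $|\lambda|$. Its closed points are the coloured divisors $D=\sum_{c\in\mathbb C}\mu_c[c]$ with $\mu_c\in\mathbb N^I$ and $\sum\mu_c=\lambda$. Write $\mathfrak m_D$ for the maximal ideal of $D$, and put $N|_D=N/\mathfrak m_DN$ for a $\Lambda_\lambda$-module $N$.

The extension $\Lambda_{\lambda+\mu}\subset\Lambda_\lambda\otimes\Lambda_\mu$ is finite and free, and corresponds to addition of divisors. It is étale at $(D,D')$ when the supports of $D$ and $D'$ in $\mathbb C$ are disjoint. Indeed, the stabilizer in $S_{\lambda+\mu}$ of a point above $(D,D')$ then lies in $S_\lambda\times S_\mu$.

The following is an elementary version of factorization in the sense of Beilinson and Drinfeld.

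**Definition.** A *free factorizable coalgebra* is a coassociative, cocommutative, counital coalgebra $C=\bigoplus_\lambda C_\lambda$ with $C_0=\mathbb C$ that satisfies two conditions.

- **(F1)** Each $C_\lambda$ is a finitely generated free graded $\Lambda_\lambda$-module. The coproducts $C_{\lambda+\mu}\to C_\lambda\otimes C_\mu$ preserve degrees and are $\Lambda_{\lambda+\mu}$-linear.
- **(F2)** If $D\in X_\lambda$ and $D'\in X_\mu$ have disjoint supports, then the induced map $C_{\lambda+\mu}|_{D+D'}\to C_\lambda|_D\otimes C_\mu|_{D'}$ is bijective.

**Theorem 3.** *Let $C$ be a free factorizable coalgebra and let $A=\bigoplus C_\lambda^\vee$.*

1. *$A$ is Koszul.*
2. *Let $C'\subset C$ be a subcoalgebra of graded $\Lambda_\lambda$-submodules that is also free factorizable, with dual algebra $A'$. Suppose that each $C_\lambda/C'_\lambda$ is supported on the divisors containing the point $0$. Then $\operatorname{Tor}^A_k(\mathbb C,A')_\lambda$ is finite-dimensional, and it vanishes for $k\ne|\lambda|$.*

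The idea of the proof is as follows. In degree $\lambda$ the cobar complex has length $|\lambda|-1$. Factorization confines its unwanted cohomology to a subvariety of codimension $|\lambda|-1$. The next lemma shows that such cohomology vanishes.

**Lemma 4.** *Let $0\to F_s\to\dots\to F_0\to 0$ be a complex of finitely generated free modules over a polynomial ring. If all $H_j$ with $j>0$ are supported in codimension at least $s$, then they vanish.*

*Proof.* The acyclicity lemma of Peskine and Szpiro [PS, Lemme 1.8] concerns a complex $0\to F_s\to\dots\to F_0$ of finite modules over a noetherian local ring. It states that if, for every $j>0$, we have $\operatorname{depth}F_j\ge j$ and $H_j$ is zero or of depth zero, then $H_j=0$ for all $j>0$.

Suppose that the union of the supports of our $H_j$, $j>0$, is nonempty, and localize at one of its generic points. The local ring is regular of dimension at least $s$. The localized $H_j$, $j>0$, have finite length and are not all zero. This contradicts the acyclicity lemma. ∎

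*Proof of Theorem 3.*

**Step 1: duals at a point.** For a finitely generated $\Lambda_\lambda$-module $N$ and $D\in X_\lambda$, put
$$N^D=\bigcup_r\,(N/\mathfrak m_D^rN)^*\subset N^* .$$
This contravariant functor is exact by the Artin–Rees lemma. By Nakayama's lemma, $N^D=0$ if and only if $D\notin\operatorname{supp}N$. If $N$ is graded, then $N^{\lambda[0]}=N^\vee$.

Let $N_a$ be finitely generated $\Lambda_{\mu_a}$-modules with $\sum\mu_a=\lambda$. The points of $\prod X_{\mu_a}$ above $D$ are the decompositions $D=\sum D_a$. The Chinese remainder theorem therefore gives
$$(N_1\otimes\dots\otimes N_k)^D=\bigoplus_{D_1+\dots+D_k=D}N_1^{D_1}\otimes\dots\otimes N_k^{D_k}.\tag{2}$$

**Step 2: an algebra graded by divisors.** For $D\in X_\lambda$ put $\mathcal A_D=(C_\lambda)^D$. By (2), the coproduct makes $\mathcal A=\bigoplus_D\mathcal A_D$ a commutative algebra graded by the monoid of divisors. It has subalgebras $\mathcal A(c)=\bigoplus_\lambda\mathcal A_{\lambda[c]}$ for $c\in\mathbb C$, and $\mathcal A(0)=A$.

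Let $D\in X_\lambda$ and $D'\in X_\mu$ have disjoint supports. Let $\mathfrak m$ and $\mathfrak m'$ be the maximal ideals of $D+D'$ and of $(D,D')$. By étaleness,
$$\Lambda_{\lambda+\mu}/\mathfrak m^r\cong(\Lambda_\lambda\otimes\Lambda_\mu)/\mathfrak m'^r .$$
By (F1), the map
$$C_{\lambda+\mu}/\mathfrak m^rC_{\lambda+\mu}\longrightarrow(C_\lambda\otimes C_\mu)/\mathfrak m'^r(C_\lambda\otimes C_\mu)$$
is a map of finite free modules over this local ring. By (F2) it is bijective modulo the maximal ideal, so it is bijective.

Dualizing, we see that multiplication $\mathcal A_D\otimes\mathcal A_{D'}\to\mathcal A_{D+D'}$ is bijective. Hence for every finite $S\subset\mathbb C$ we have an isomorphism of algebras
$$\bigotimes_{c\in S}\mathcal A(c)\ \cong\bigoplus_{\operatorname{supp}D\subset S}\mathcal A_D.\tag{3}$$

**Step 3: the cobar complex.** Let $n=|\lambda|\ge1$. The degree $\lambda$ part of the reduced cobar complex of $C$ is
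$$K_\lambda:\quad 0\to K^1_\lambda\to\dots\to K^n_\lambda\to0,\qquad K^k_\lambda=\bigoplus_{\substack{\mu_1+\dots+\mu_k=\lambda\\ \mu_a\ne0}}C_{\mu_1}\otimes\dots\otimes C_{\mu_k}.$$
Its differential is the alternating sum of the reduced coproducts. By (F1), it is a complex of finitely generated free $\Lambda_\lambda$-modules.

By (2), $(K_\lambda)^D$ is the degree $D$ part of the reduced bar complex of $\mathcal A$. Therefore
$$H^k(K_\lambda)^D=\operatorname{Tor}_k^{\mathcal A}(\mathbb C,\mathbb C)_D .$$
This part of the bar complex involves only the subalgebra (3) with $S=\operatorname{supp}D$. For $D=\sum_{c\in S}\mu_c[c]$, the Künneth formula for Tor over a tensor product of algebras gives
$$H^k(K_\lambda)^D\cong\bigoplus_{\sum k_c=k}\ \bigotimes_{c\in S}H^{k_c}(K_{\mu_c})^{\mu_c[c]}.\tag{4}$$

**Step 4: proof of part 1.** We show by induction on $n$ that $H^k(K_\lambda)=0$ for $k<n$. There is nothing to prove for $n=1$.

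If the support of $D$ has at least two points, then $|\mu_c|<n$ for every $c$. By induction, a summand of (4) vanishes unless $k_c=|\mu_c|$ for all $c$, which forces $k=n$.

So for $k<n$ the module $H^k(K_\lambda)$ is supported on the curve $\{\lambda[c]:c\in\mathbb C\}$. This curve has codimension $n-1$. Lemma 4, with $s=n-1$ and $F_j=K^{n-j}_\lambda$, completes the induction. Taking $D=\lambda[0]$ shows that $A$ is Koszul.

**Step 5: proof of part 2.** Construct $\mathcal A'$ from $C'$ as in Step 2. The surjection $\mathcal A\to\mathcal A'$ respects the decompositions (3). By the support assumption, $\mathcal A(c)\to\mathcal A'(c)$ is an isomorphism for $c\ne0$.

Consider the cobar complex with coefficients in $C'$:
$$J^k_\lambda=\bigoplus_{\substack{\mu_1+\dots+\mu_k+\nu=\lambda\\ \mu_a\ne0}}C_{\mu_1}\otimes\dots\otimes C_{\mu_k}\otimes C'_\nu,\qquad 0\le k\le n .$$
It is a complex of finite free $\Lambda_\lambda$-modules. As in Step 3,
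$$H^\bullet(J_\lambda)^D\cong\bigotimes_{c\in\operatorname{supp}D}\operatorname{Tor}_\bullet^{\mathcal A(c)}(\mathbb C,\mathcal A'(c))_{\mu_c[c]}.$$
A factor with $c\ne0$ is zero, because $\mathcal A'(c)=\mathcal A(c)$ and $\mu_c\ne0$.

So all cohomology of $J_\lambda$ is supported at the single point $\lambda[0]$, and in particular is finite-dimensional. This point has codimension $n$. Lemma 4 with $s=n$ gives $H^k(J_\lambda)=0$ for $k<n$. Taking $D=\lambda[0]$ finishes the proof. ∎

**Remark.** The degenerate algebras $\widetilde{\mathbb W}$ of [Mak] satisfy the criterion with every $C_\lambda$ of rank one. They belong to the class of quiver algebras of [DFR], whose Koszul property is the subject of [DFR, DFKR]. We claim no novelty in that case.

## 3. Proof of (b) and (c)

In §§3–5 we treat Theorems 1 and 2 together. For Theorem 1 put $\ell=1$. For Theorem 2 take only $\sigma=(e,0)$.

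We use the following known **freeness theorems**. The following modules are free of finite rank over $\Lambda_\lambda$:

- the global Weyl module $C_\lambda$ [CP, CL, FoL, Nao];
- its Demazure submodules $C_\lambda^{(w,0)}$ [Kat, §5] (see also [FMO, Theorem A]; these papers use the Iwahori subalgebra conjugate to ours by $w_0$);
- the global Demazure module $C_\lambda$ of Theorem 2 [DF, Theorem B].

The action of $\Lambda_\lambda$ in these theorems is the one induced by $\mathfrak h[t]$ on the cyclic vector. It agrees with multiplication in $T_\lambda$, because the $z_a$ commute with $\mathfrak g[t]$ and
$$(w\alpha_i^\vee\otimes t^k)\,v_{\sigma,\lambda}=\ell\sum_{a:\,i_a=i}z_a^k\;v_{\sigma,\lambda}.$$

The module $C_\lambda^{(w,\beta)}=\bigl(\prod_az_a^{\beta_{i_a}}\bigr)C_\lambda^{(w,0)}$ is then free as well. The coproducts are the $\mathfrak I$-module maps with $v_{\sigma,\lambda+\mu}\mapsto v_{\sigma,\lambda}\otimes v_{\sigma,\mu}$, so they are coassociative and cocommutative. Thus $C^\sigma$ satisfies (F1).

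The next lemma uses the standard argument with coprime ideals, as in [CP, FeL].

**Lemma 5.** *The quotient $C_\lambda/C_\lambda^\sigma$ is supported on the divisors containing $0$. The coalgebra $C^\sigma$ satisfies (F2).*

*Proof.* Choose $m\geq1$ such that $t^m\mathfrak g[t]$ kills every $V_i$. For $x\in\mathfrak g$ and $f\in\mathbb C[t]$, the element
$$x\otimes f(t)\prod_a(t-z_a)^m\in\mathfrak g[t]\otimes\Lambda_\lambda$$
acts by zero on $T_\lambda$, since $t$ is replaced by $t+z_a$ in the $a$-th factor. For $D\in X_\lambda$ with coordinates $c_1,\dots,c_n$, put $f_D=\prod_a(t-c_a)^m$. It follows that $f_D\mathfrak g[t]$ kills $C_\lambda|_D$, and that $tf_D\mathfrak g[t]\subset\mathfrak I$ kills $C^\sigma_\lambda|_D$.

*Support.* Suppose $0\notin\operatorname{supp}D$. Then $\mathfrak I+f_D\mathfrak g[t]=\mathfrak g[t]$, and the image of $v_{\sigma,\lambda}$ generates $C_\lambda|_D$ over $\mathfrak g[t]$. Hence $C_\lambda^\sigma\to C_\lambda|_D$ is onto. By Nakayama's lemma, $C^\sigma_\lambda$ and $C_\lambda$ agree near $D$. In particular they have the same rank, which we denote by $r(\lambda)$.

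*Surjectivity in (F2).* Let $D$ and $D'$ have disjoint supports. By symmetry we may assume $0\notin\operatorname{supp}D'$. Put
$$Y=C^\sigma_\lambda|_D,\qquad Y'=C^\sigma_\mu|_{D'}=C_\mu|_{D'},$$
with cyclic vectors $v$ and $v'$. The image of the map in (F2) is $P=U(\mathfrak I)(v\otimes v')$.

The ideal $\mathfrak a=tf_D\mathfrak g[t]$ kills $Y$, and $\mathfrak a+f_{D'}\mathfrak g[t]=\mathfrak g[t]$. Therefore $P\supset U(\mathfrak a)(v\otimes v')=v\otimes Y'$. The set $\{y\in Y:y\otimes Y'\subset P\}$ is an $\mathfrak I$-submodule containing $v$, so it is all of $Y$.

*Ranks.* Surjectivity and freeness give $r(\lambda+\mu)\ge r(\lambda)r(\mu)$. By the graded Nakayama lemma $C_{\omega_i}=V_i[z]$, so $r(\lambda)\ge\prod_a\dim V_{i_a}$.

On the other hand $C_\lambda\subset T_\lambda^{S_\lambda}$. By Galois descent, the latter module has rank $\prod_a\dim V_{i_a}$ over $\Lambda_\lambda$. So $r(\lambda)=\prod_a\dim V_{i_a}$, and the surjection in (F2) is a bijection. ∎

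Part 1 of Theorem 3 now shows that $R$ and every $R^\sigma$ are Koszul. Part 2 applies to $C^\tau\subset C^\sigma$, because $C^\sigma_\lambda/C^\tau_\lambda\subset C_\lambda/C^\tau_\lambda$. Finally, $\operatorname{Tor}_1^R(\mathbb C,R^\tau)$ is the space of minimal generators of the kernel of $R\to R^\tau$. This proves (b) and (c). ∎

## 4. Proof of (a)

For a connected graded associative algebra, $\operatorname{Tor}_1(\mathbb C,\mathbb C)$ and $\operatorname{Tor}_2(\mathbb C,\mathbb C)$ are the spaces of minimal generators and minimal relations. By (b), $R$ is generated by the $a^{(l)}$, and its relations are generated in the degrees $\lambda=\omega_i+\omega_j$. It remains to find the relations in such a degree.

Put $T=(V_i\otimes V_j)[z_1,z_2]$ and $M=\mathbb C[z_1,z_2]\,C_\lambda\subset T$. The multiplication $C^\vee_{\omega_i}\otimes C^\vee_{\omega_j}=T^\vee\to C_\lambda^\vee$ is restriction of functionals.

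If $i\ne j$, then $M=C_\lambda$, so the relations form the space $M^\perp$.

If $i=j$, then $M$ is stable under $S_2$, and averaging gives $M\cap T^{S_2}=C_\lambda$. So the relations in $\operatorname{Sym}^2C^\vee_{\omega_i}=(T^{S_2})^\vee$ form the image of $M^\perp$.

In both cases it suffices to show that $M^\perp$ is spanned by the coefficients of the series (1), read as tensors.

Put $\zeta=z_1-z_2$. The module $M$ is the smallest $\mathbb C[\zeta,z_2]$-submodule of $T$ that contains $v_i\otimes v_j$ and is stable under $\mathfrak g[t]$. For such a submodule, stability under $\mathfrak g[t]$ is equivalent to stability under all $x\otimes(t-z_2)^p$. These elements act as
$$x(t+\zeta)^p\otimes1+1\otimes xt^p .$$
This operator is homogeneous of degree $p$ and does not involve $z_2$. Hence
$$M=\bigoplus_{k,l\ge0}z_2^l\,N_k,\tag{5}$$
where $N_k\subset(V_i\otimes V_j)[\zeta]$ is spanned by the degree $k$ monomials in $\zeta$ and these operators, applied to $v_i\otimes v_j$.

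Setting $\zeta=1$ is injective on the degree $k$ part of $(V_i\otimes V_j)[\zeta]$, and it maps $N_k$ onto $F_k^{ij}$. So $f\in T$ lies in $M$ if and only if
$$\sum_{a,b}\xi_{ab}\cdot\bigl(\text{coefficient of }\zeta^{k-d_a-d_b}z_2^l\text{ in }(a\otimes b)(f)\bigr)=0\tag{6}$$
for all $k,l\geq 0$ and all $\xi$ vanishing on $F_k^{ij}$.

The value of $a(s_1)\otimes b(s_2)$ on $f$ is $(a\otimes b)(f(s_1,s_2))$. By Taylor's formula, the left side of (6) is the value on $f$ of the coefficient of $s^l$ in (1). This proves (a). ∎

## 5. Proof of (d)

We use the Koszul dual Lie superalgebra and an action of the Weyl algebra on it, as is done for quivers in [DFR].

Put $E=\bigoplus_iV_i[z]$ and $H=\mathbb C\oplus\bigoplus_{\lambda\neq0} H^{|\lambda|}(K_\lambda)$. By the definition of $K_\lambda$, the space $H$ is the tensor algebra of $E$ modulo the ideal generated by the reduced coproducts of the $C_\lambda$ with $|\lambda|=2$.

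These relations are symmetric tensors. Hence $H=U(\mathfrak L)$, where $\mathfrak L$ is the Lie superalgebra generated by the odd space $E$ with the same relations. In the notation of §4, the relations say that each bracket map $V_i[z_1]\otimes V_j[z_2]\to\mathfrak L$ kills $M$.

Let $\chi=\sum\operatorname{ch}C_\lambda\,y^\lambda$. The Euler characteristic of the cobar complex is $\sum_k(1-\chi)^k=\chi^{-1}$. By (b),
$$\chi^{-1}=\sum_\lambda(-1)^{|\lambda|}\operatorname{ch}U(\mathfrak L)_\lambda\;y^\lambda .$$
By the Poincaré–Birkhoff–Witt theorem, (d) follows once we show that $\mathfrak L_\lambda\cong\Omega_\lambda\otimes\mathbb C[Z]$ as a graded $\mathfrak g$-module, with $\deg Z=1$ and $\dim\Omega_\lambda<\infty$.

By (5), $M$ is stable under $z_1+z_2$ and under $\partial_{z_1}+\partial_{z_2}$. So the operators $z$ and $d/dz$ on $E$ extend to derivations $Z$ and $\partial$ of $\mathfrak L$. They commute with $\mathfrak g$. On $\mathfrak L_\lambda$ we have $[\partial,Z]=|\lambda|$, and $\partial$ is locally nilpotent because it lowers the degree. Therefore
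$$\mathfrak L_\lambda=\Omega_\lambda\otimes\mathbb C[Z],\qquad\Omega_\lambda=\ker\partial .$$

It remains to show that $\mathfrak L_\lambda$ is finitely generated over $\mathbb C[Z]$. It is spanned by the images of the maps
$$\pi:T_\lambda\to\mathfrak L_\lambda,\qquad e_1\otimes\dots\otimes e_n\mapsto[e_1,[e_2,\dots,[e_{n-1},e_n]\dots]],$$
taken over the finitely many orderings of the factors. We claim that $\pi$ kills $\mathfrak jT_\lambda$ for some ideal $\mathfrak j\subset\mathbb C[z_1,\dots,z_n]$ whose zero set lies in the line $z_1=\dots=z_n$.

This is the argument of Dong's lemma. The claim is trivial for $n=1$. By induction on $n$, we may put into $\mathfrak j$ a power of each $z_a-z_b$ with $a,b\ge2$.

Next choose $m\geq1$ with $F^{ij}_m=V_i\otimes V_j$ for all $i,j$. Then $\zeta^mT\subset M$. Expand $\operatorname{ad}e_1$ by the Leibniz rule. The term containing $[e_1,e_a]$ kills all multiples of $(z_1-z_a)^m$. So we may also put $\prod_{a\ge2}(z_1-z_a)^m$ into $\mathfrak j$. This proves the claim.

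Finally, $T_\lambda/\mathfrak jT_\lambda$ is finitely generated over $\mathbb C[z_1+\dots+z_n]$, and $\pi$ intertwines $z_1+\dots+z_n$ with $Z$. This proves (d) and completes the proof of Theorem 2. ∎

## 6. Proof of (e)

Let $\mathbf U$ be the untwisted quantum affine algebra of $\mathfrak g$ over $\mathbb Q(\mathsf v)$, with Kashiwara's coproduct
$$\Delta e_j=e_j\otimes t_j^{-1}+1\otimes e_j,\qquad\Delta f_j=f_j\otimes1+t_j\otimes f_j .$$
Let $\mathbf X(\lambda)$ be the level zero extremal weight module, with generator $u_\lambda$, crystal $\mathcal B(\lambda)$ and global basis $\{G(b)\}$. At $\mathsf v=1$ we identify the negative part of the affine Lie algebra with $\mathfrak n_-\oplus t\mathfrak g[t]$. We use three known results.

**(Q1)** ([Kas1], [Kas3, §2.8]) Each $G(b)$ equals $Pu_\lambda$ for some bar-invariant $P$ in the integral form of the modified quantum algebra. The nonzero images of the global basis of $\mathbf U^-$ under $P\mapsto Pu_\lambda$ are the $G(b)$ with $b$ in a subset $\mathcal B^-(\lambda)$. This subset is the Demazure crystal, described by semi-infinite Lakshmibai–Seshadri paths in [NS].

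**(Q2)** ([Kas2, §5], [Kat, Theorem 1.6]) The module $\mathbf X(\omega_i)$ has an automorphism $z$ of weight $-\delta$ that commutes with the Chevalley generators and permutes the global basis. All its classical weights are $\le\omega_i$, and the vectors of classical weight $\omega_i$ form $\mathbb Q(\mathsf v)[z^{\pm1}]u_{\omega_i}$. At $\mathsf v=1$, the $G(b)$ with $b\in\mathcal B^-(\omega_i)$ give a basis of $C_{\omega_i}$.

For the third result, put $\mathbf T=\bigotimes_a\mathbf X(\omega_{i_a})$ and $u=\bigotimes_au_{\omega_{i_a}}$. Let $\Phi:\mathbf X(\lambda)\to\mathbf T$ be the homomorphism with $u_\lambda\mapsto u$. Let $\mathcal B_0$ be the connected component of $u$ in the crystal $\widetilde{\mathcal B}=\bigotimes_a\mathcal B(\omega_{i_a})$.

A *block* is a nonempty set $\{a:i_a=i\}$. Let $\operatorname{Par}(\lambda)$ be the set of $\rho\in\mathbb N^n$ that are weakly decreasing on each block and vanish at the last position of each block. Let $s_\rho(z)$ be the product over the blocks of the corresponding Schur polynomials.

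**(Q3)** ([BN, §4]) There is an identification $\mathcal B(\lambda)=\operatorname{Par}(\lambda)\times\mathcal B_0$ such that
$$\Phi G(\rho,b)=s_\rho(z)\,\Phi G(0,b).$$
Moreover $\Phi G(0,b)$ lies in the tensor product of the crystal lattices and reduces to $b$ modulo $\mathsf v$.

**Definition.** Let $p_b\in C_{\omega_i}^\vee$, $b\in\mathcal B^-(\omega_i)$, be the basis dual to the one in (Q2). The *standard monomials* of degree $\lambda$ are the products $p_{c_1}\cdots p_{c_n}$ for which
$$c_1\otimes\dots\otimes c_n=z_1^{\rho_1}\cdots z_n^{\rho_n}\,b\quad\text{for some }(\rho,b)\in\mathcal B^-(\lambda).$$
The proof below shows that each $c_a$ then lies in $\mathcal B^-(\omega_{i_a})$.

**Step 1: leading terms.** For $c=c_1\otimes\dots\otimes c_n\in\widetilde{\mathcal B}$ put
$$[c]=\bigotimes_aG(c_a),\qquad h(c)=\sum_a(n-a)\operatorname{ht}(\operatorname{wt}c_a-\omega_{i_a}),$$
where $\operatorname{ht}$ is the height on the affine root lattice. Complete $\mathbf T$ by allowing infinite sums in which $h\to+\infty$.

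For our coproduct, the quasi-$R$-matrix [Lus, Chapter 4] has the form $1+\sum_{\nu>0}\Theta_\nu$ with $\Theta_\nu\in\mathbf U^+_\nu\otimes\mathbf U^-_{-\nu}$. Compose its $n$-fold iterate with the factorwise bar involution, as in [Lus, §27.3]. This gives a bar-semilinear operator $\Psi$ on the completion. It commutes with the $z_a$ and satisfies
$$\Psi(Pm)=\bar P\,\Psi(m),\qquad\Psi[c]=[c]+(\text{terms with larger }h).$$
The vector $\Psi u$ has weight $\lambda$. By (Q2), $\Psi u=\phi u$, where $\phi$ is $1$ plus a series of Laurent monomials in the $z_a$ that raise $h$.

Let $b\in\mathcal B_0$ and $g_b=\Phi G(0,b)$. By (Q1), $g_b=Pu$ with $P$ integral and bar-invariant. Hence
$$\Psi g_b=P\phi u=\phi\,g_b.\tag{7}$$
Write $g_b=\sum_c\gamma_c[c]$, a finite sum. Integrality and (Q3) give $\gamma_c\in\delta_{bc}+\mathsf v\mathbb Q[\mathsf v]$.

Take $c$ with $h(c)$ minimal subject to $\gamma_c\ne0$. Comparing coefficients of $[c]$ in (7) gives $\bar\gamma_c=\gamma_c$. This forces $c=b$ and $\gamma_b=1$.

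Multiplication by $z_a$ lowers $h$ by $(n-a)\operatorname{ht}\delta$. So among the monomials of $s_\rho(z)$, the monomial $z^\rho$ lowers $h$ strictly more than any other, and its coefficient is $1$. We obtain
$$\Phi G(\rho,b)=[z^\rho b]+(\text{terms with larger }h),\tag{8}$$
with coefficients in $\mathbb Q[\mathsf v]$.

**Step 2: the leading terms are distinct.** Suppose $z^\rho b=z^{\rho'}b'$, and put $\eta=\rho-\rho'$. The automorphism $z^\eta$ of the crystal graph sends $b$ to $b'$. So it preserves $\mathcal B_0$, and $z^\eta u\in\mathcal B_0$.

By (Q2), $g_{z^\eta u}=fu$ for a Laurent polynomial $f$ in the $z_a$. Equation (7) gives $\bar f\phi=\phi f$, so $\bar f=f$. Since $f\equiv z^\eta$ modulo $\mathsf v$, we get $f=z^\eta$.

At $\mathsf v=1$, the vector $z^\eta u$ therefore lies in the submodule generated by $u$ over the affine Lie algebra. That submodule consists of $S_\lambda$-invariant tensors. Hence $\eta$ is constant on each block. It vanishes at the end of each block, so $\eta=0$ and $(\rho,b)=(\rho',b')$.

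**Step 3: specialization.** By (Q1), the vectors (8) with $(\rho,b)\in\mathcal B^-(\lambda)$ specialize at $\mathsf v=1$ to a spanning set of $U(\mathfrak n_-\oplus t\mathfrak g[t])u=C_\lambda$. By Step 2 they form a basis. Since $C_\lambda\subset T_\lambda$, every tensor factor of $z^\rho b$ lies in the corresponding $\mathcal B^-(\omega_{i_a})$.

The product $p_{c_1}\cdots p_{c_n}$ is the functional on $C_\lambda$ that takes the coefficient of $[c]$. By (8), the pairing between the standard monomials and this basis is unitriangular on each graded piece of $C_\lambda$. These pieces are finite-dimensional, so the standard monomials form a basis of $C_\lambda^\vee$. This proves (e) and completes the proof of Theorem 1. ∎
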